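\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Char}{\operatorname{char}}

\begin{document}
\title{A discriminant approach to effective divisors in $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran, Giansiracusa and Jensen proved that, for $n\ge7$, the monoid of effective divisor classes of $\M_{0,n}$ depends on the characteristic, is not generated by extremal classes when the characteristic is not two, and is not contained in the cone of boundary and hypertree divisors. We give a short proof of their theorem, for all $n\ge 7$ and all fields. It rests on the discriminant $B^2-4AC$ of a difference of two monic cubics. The argument also shows that their two-triangle class on $\M_{0,7}$ is extremal in every characteristic.
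\end{abstract}

\maketitle

\section{Introduction}

The effective divisors on a smooth projective variety $X$ with finitely generated, torsion-free Picard group can be recorded at three levels of detail. The Cox ring $\Cox(X)$ collects the sections of all line bundles. The monoid $M(X)\subseteq\Pic(X)$ remembers which classes have a nonzero section. The pseudo-effective cone $\Eff(X)\subseteq N^1(X)$ is the closed cone spanned by these classes.

For the moduli space $\M_{0,n}$ of stable pointed rational curves with $n\le 6$, one list of divisors generates all three objects. The subject of this paper is the following result, which shows how this picture breaks down from $n=7$ on.

\begin{theorem}[{Doran--Giansiracusa--Jensen \cite[Theorem 1.1]{DGJ17}}]\label{thm:main}
Let $n\ge7$ and let $k$ be any field.
\begin{enumerate}
\item[(1+2)] Some ray of $N^1(\M_{0,n})$ is effective in every characteristic, while its first lattice point is effective over $k$ exactly when $\Char(k)=2$.
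\item[(3)] If $\Char(k)\ne2$, then the effective classes on extremal rays of $\Eff(\M_{0,n})$ do not generate $M(\M_{0,n})$, and their sections do not generate $\Cox(\M_{0,n})$.
\item[(4)] Some effective ray lies outside the cone spanned by boundary and hypertree divisors.
\end{enumerate}
\end{theorem}

We prove this by elementary algebra in six variables. There are two outside inputs. One is the blow-up construction of $\M_{0,n}$. The other, needed only for (4), is the irreducibility of a hypertree divisor together with the positivity of certain coefficients of its class (Theorem \ref{thm:CT}).

\subsection{Earlier results and proofs}

Keel and Vermeire \cite{Ver02} found the first extremal divisors that are not in the boundary. Together with the boundary, these generate the effective cone \cite{HT02} and the Cox ring \cite{Cas09} of $\M_{0,6}$. Castravet and Tevelev \cite{CT13} generalized them to hypertree divisors and made the conjecture that (4) refutes.

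The proof of Theorem \ref{thm:main} in \cite{DGJ17} starts from a presentation of the Cox ring as a ring of $\mathbb{G}_a$-invariants \cite{DG14}. It develops a theory of balanced simplicial complexes, including a criterion for a class to be a minimal generator, and applies this to graphs. The effectivity of the ray in (1+2) comes from a linear algebra computation. For (4), a test curve is built from a singular member of a pencil of plane cubics and is intersected with each hypertree divisor of $\M_{0,7}$. Gonz\'alez, Gunther and Zhang \cite{GGZ} later simplified the balancing condition in characteristic zero. Opie \cite{Opi16} proved (4) independently, by computing the classes of certain divisors coming from genus one and proving them extremal.

Much more is now known. Using computer searches, Dutour Sikiri\'c and Jovinelly \cite{DSJ} found many further extremal rays for $n=7$ and showed that the cone itself grows in characteristic two. The cone was shown to be non-polyhedral for $n\ge10$ in \cite{CLTU23}, for $n\ge8$ in \cite{Mul25}, and for $n=7$ in a recent preprint of Braun \cite{Bra26}, which uses the Hilbert square of a K3 surface. Non-polyhedrality implies (4), but it lies considerably deeper.

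\subsection{Precise statement of results}

We use the same two classes as \cite{DGJ17}. Write $[m]=\{1,\ldots,m\}$, and let $H$ and $E_I$, for $I\subset[n-1]$ with $1\le|I|\le n-4$, be Kapranov's basis of $\Pic(\M_{0,n})$ (see \S\ref{sec:forms}). To a graph $G$ on $[6]$, viewed as a set of edges, attach the class
\[D_G:=2H-\sum_I\Big(\min_{e\in G}|e\setminus I|\Big)E_I.\]
Let $\Delta$ be the union of the triangles on $\{1,2,3\}$ and $\{4,5,6\}$, and let $\Delta'$ be $\Delta$ with the edge $\{3,4\}$ added. A nonzero effective class is \emph{irreducible} if it is not a sum of two nonzero effective classes.

\begin{theorem}\label{thm:precise}
Let $n\ge7$ and let $k$ be any field.
\begin{enumerate}
\item[(a)] The class $2D_\Delta$ is effective. The class $D_\Delta$ is effective if and only if $\Char(k)=2$.
\item[(b)] If $\Char(k)\ne2$, then $D_{\Delta'}$ is irreducible and does not span an extremal ray of $\Eff(\M_{0,n})$.
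\item[(c)] The class $D_\Delta$ is not in the cone spanned by boundary and hypertree divisors.
\end{enumerate}
\end{theorem}

This implies Theorem \ref{thm:main}. The coefficient of $E_{\{1\}}$ in $D_\Delta$ is $-1$, so $D_\Delta$ is the first lattice point of its ray, and (a) and (c) give (1+2) and (4). By (b), the submonoid generated by the effective extremal classes misses $D_{\Delta'}$. The subalgebra generated by their sections therefore has no nonzero element of class $D_{\Delta'}$, which gives (3).

We prove (a) and (b) in \S\ref{sec:graphs}. Part (c) is proved in \S\ref{sec:hypertree}, using a multiplicity bound from \S\ref{sec:bound}. That proof treats all $n$ and all hypertrees at once, so no list of hypertrees is needed.

The same bound shows that $D_\Delta$ spans an extremal ray of $\Eff(\M_{0,7})$ over every field (Corollary \ref{cor:extremal}), as was suspected in \cite[\S5.4.2]{DGJ17}. This was established by computer in \cite{DSJ} in characteristic zero and for all but finitely many primes. The case of characteristic two is recorded as unknown in \cite[\S3]{DSJ}.

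\subsection{The key example: a discriminant}\label{sec:disc}

For $y=(y_1,\ldots,y_6)$, put
\[P_y(t):=(t+y_1)(t+y_2)(t+y_3)-(t+y_4)(t+y_5)(t+y_6)=At^2+Bt+C,\]
so that
\begin{align*}
A&=y_1+y_2+y_3-y_4-y_5-y_6,\\
B&=y_1y_2+y_1y_3+y_2y_3-y_4y_5-y_4y_6-y_5y_6,\\
C&=y_1y_2y_3-y_4y_5y_6.
\end{align*}
We will see that the quartic
\[Q:=B^2-4AC\]
is a section of $2D_\Delta$. In characteristic two it becomes a square, which explains (a). To our knowledge, this formula and the arguments for Propositions \ref{prop:bound} and \ref{prop:nothyper} are new.

\section{Background: sections as invariant forms}\label{sec:forms}

Let $\one=(1,\ldots,1)$ and view $\PP^{n-3}$ as the space of lines in $k^{n-1}/k\one$. A form on $\PP^{n-3}$ is then a form $f(y_1,\ldots,y_{n-1})$ that is \emph{invariant}, meaning that $f(y+s\one)=f(y)$ identically in $y$ and $s$. Let $L_I\subset \PP^{n-3}$ be the span of the images of the basis vectors indexed by $I$. It is the locus where the $y_j$ with $j\notin I$ are all equal.

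By \cite{Kap93} and, over $\mathbb{Z}$, \cite[\S6]{Has03}, one obtains $\M_{0,n}$ from $\PP^{n-3}$ by blowing up the strict transforms of the $L_I$, $1\le|I|\le n-4$, in order of increasing dimension. A point $y$ with distinct coordinates represents $(\PP^1;y_1,\ldots,y_{n-1},\infty)$. The boundary consists of the prime exceptional divisors $E_I$ and the strict transforms of the hyperplanes $y_i=y_j$. The hyperplane class $H$ and the $E_I$ form a basis of $\Pic(\M_{0,n})$, and of $N^1(\M_{0,n})$. Extending the field changes neither this basis nor any $h^0$, so \emph{from now on $k$ is algebraically closed}.

For a nonzero form $f$, let $m_I(f)$ be the least degree, in the variables $y_j$ with $j\notin I$, of a monomial of $f$. The following dictionary is standard; compare \cite[\S3]{DGJ17} and \cite[\S2]{Opi16}.

\begin{lemma}\label{lem:dict}
The strict transform of the divisor of a nonzero invariant form $f$ of degree $d$ has class $dH-\sum m_I(f)E_I$. The nonzero sections of a class $dH-\sum m_IE_I$ are the nonzero invariant forms $f$ of degree $d$ with $m_I(f)\ge m_I$ for all $I$.
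\end{lemma}

\begin{proof}
The number $m_I(f)$ is the multiplicity of $f$ along the coordinate subspace $k^I$, and hence, by invariance, its multiplicity along $L_I$. The blow-ups preceding that of $L_I$ do not affect its generic point, so $m_I(f)$ is also the order of $f$ along $E_I$. This gives the first claim. The second follows, since every effective divisor is a strict transform plus a nonnegative combination of the $E_I$.
\end{proof}

\section{The two graph classes}\label{sec:graphs}

Call the nine pairs $\{i,j\}$ with $1\le i\le3<j\le6$ \emph{mixed}. They are the pairs in $[6]$ that are not edges of $\Delta$.

\begin{proposition}\label{prop:class}
The quartic $Q$ is nonzero and invariant, and its strict transform has class $2D_\Delta$.
\end{proposition}

\begin{proof}
We have $P_{y+s\one}(t)=P_y(t+s)$, and translating a quadratic polynomial preserves its discriminant. So $Q$ is invariant. It remains to show that $m_I(Q)=2\mu_I$, where $\mu_I=\min_{e\in\Delta}|e\setminus I|$.

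If $\{i,j\}\in\Delta$, then setting the other variables to zero turns $Q$ into $y_i^2y_j^2$. Hence $Q\neq0$ and $m_I(Q)\le2\mu_I$. The reverse inequality is trivial if $\mu_I=0$. If $\mu_I=2$, then $I\cap[6]=\varnothing$ and $m_I(Q)=4$. If $\mu_I=1$, then $I\cap[6]$ lies in a mixed pair $\{i,j\}$. The polynomial $P_y(t)$ has total degree one in $y_i,y_j$, so $Q$ has total degree at most two in them, and $m_I(Q)\ge2$.
\end{proof}

The computation in the next lemma is the balancing condition of \cite{DGJ17} for these two graphs.

\begin{lemma}\label{lem:quadric}
If $\Char(k)\ne2$, then $h^0(D_\Delta)=0$ and $h^0(D_{\Delta'})\le1$.
\end{lemma}

\begin{proof}
Let $f$ be a section of $D_G$, where $G$ is $\Delta$ or $\Delta'$. If $y_iy_j$ occurs in $f$, with $i=j$ allowed, then $m_{\{i,j\}}(f)=0$, so $\{i,j\}$ is an edge of $G$ by Lemma \ref{lem:dict}. Thus $f=\sum_{\{i,j\}\in\Delta'}w_{ij}y_iy_j$, with $w_{34}=0$ if $G=\Delta$. The coefficient of $sy_i$ in $f(y+s\one)$ is $\sum_jw_{ij}$, and it must vanish. These six equations give
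\[w_{13}=w_{23}=-w_{12},\qquad w_{45}=w_{46}=-w_{56},\qquad 2w_{12}=w_{34}=2w_{56}.\]
So $w_{34}$ determines $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}(a) and (b)]
The class $2D_\Delta$ is effective by Proposition \ref{prop:class}. If $\Char(k)=2$, then $Q=B^2$, so $B$ is invariant and its strict transform has class $D_\Delta$. Otherwise $D_\Delta$ is not effective, by Lemma \ref{lem:quadric}. This proves (a).

Now suppose $\Char(k)\ne2$. The monomials of the invariant quadric
\[g=(y_1-y_3)(y_2-y_3)+(y_5-y_4)(y_6-y_4)-(y_3-y_4)^2\]
are exactly the $y_iy_j$ with $\{i,j\}\in\Delta'$, so its strict transform has class $D_{\Delta'}$. If $g$ were a product of two linear forms, they would share no variable, since no $y_i^2$ occurs in $g$. Then $\Delta'$ would be bipartite, which it is not. By Lemma \ref{lem:quadric}, the only effective divisor of class $D_{\Delta'}$ is therefore prime, and so $D_{\Delta'}$ is irreducible.

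Finally, $E:=D_{\Delta'}-D_\Delta$ is a sum of exceptional classes that includes $E_{\{3,4\}}$. Thus $2D_{\Delta'}=2D_\Delta+2E$ is a sum of two non-proportional effective classes, and $D_{\Delta'}$ is not extremal.
\end{proof}

\section{A multiplicity bound}\label{sec:bound}

The following test points are used several times.

\begin{lemma}\label{lem:point}
If $S\subset[6]$ and $|S|\le3$, there is a point of $k^6$ whose coordinates indexed by $S$ are zero, and at which $A=0$, $B\ne0$ and $Q\ne0$.
\end{lemma}

\begin{proof}
The complement of $S$ contains an edge of $\Delta$. Put $1$ and $-1$ at its ends and $0$ elsewhere. Then $A=0$, $B=\pm1$ and $Q=1$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $f\in k[y_1,\ldots,y_6]$ be a nonzero invariant form of degree $d$. If
\[\sum_{I\text{ mixed}}m_I(f)>4d,\]
then $f$ vanishes on $\{Q=0\}$.
\end{proposition}

\begin{proof}
We construct a substitution $\varphi$, show by counting degrees that $f(\varphi)=0$, and then show that $\varphi$ reaches a general zero of $Q$ up to translation and scaling.

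Work in $R=k[x_1,\ldots,x_6]/(A(x))$, a polynomial ring in five variables. Put $b=B(x)$, $c=C(x)$ and
\[r_l:=P_x(-x_l)=c-bx_l,\qquad \varphi:=(r_2r_3,\ r_1r_3,\ r_1r_2,\ r_5r_6,\ r_4r_6,\ r_4r_5).\]
Then $f(\varphi)\in R$ is homogeneous of degree $6d$, and it has two kinds of factors.
\begin{itemize}
\item Each $\varphi_l$ is congruent to $c^2$ modulo $b$. Hence $b^d$ divides $f(\varphi-c^2\one)=f(\varphi)$.
\item Let $I=\{i,j\}$ be mixed. When $x_i=x_j$, both cubics in the definition of $P_x$ vanish at $-x_i=-x_j$. So $x_i-x_j$ divides $r_i$ and $r_j$, and therefore divides $\varphi_l$ for every $l\notin I$. Hence $(x_i-x_j)^{m_I(f)}$ divides $f(\varphi)$.
\end{itemize}
The nine forms $x_i-x_j$ are pairwise linearly independent in $R$, because $A$ involves all six variables. None of them divides $b$, by Lemma \ref{lem:point}. Thus $f(\varphi)$ is divisible by a form of degree $2d+\sum m_I(f)>6d$, and so $f(\varphi)=0$.

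By Lemma \ref{lem:point}, neither $\{A=0\}$ nor any $\{y_i=y_j\}$ is a component of $\{Q=0\}$. It therefore suffices to prove $f(y)=0$ when $Q(y)=0$, $A(y)\ne0$ and the coordinates of $y$ are distinct. In any characteristic, $P_y$ then has a double root. After translating $y$ we may assume that this root is $0$, so that $B(y)=C(y)=0$. The product $\pi:=y_1y_2y_3=y_4y_5y_6$ is nonzero, since at most one coordinate vanishes. At the point $x=(1/y_1,\ldots,1/y_6)$ we have
\[A(x)=B(y)/\pi=0,\qquad b=A(y)/\pi\ne0,\qquad c=0.\]
Hence $r_l=-b/y_l$ and $\varphi(x)=(b^2/\pi)\,y$. Since $f(\varphi(x))=0$, we get $f(y)=0$.
\end{proof}

\begin{remark}
Define a linear function on $N^1(\M_{0,7})$ by
\[\lambda\Big(dH-\sum m_IE_I\Big):=4d-\sum_{I\text{ mixed}}m_I.\]
This is the intersection number with the curve $F_7$ of \cite[\S5.4.2]{DGJ17}, and $\varphi$ comes from writing the construction of that curve in coordinates. Proposition \ref{prop:bound} is an algebraic form of the covering property conjectured there.
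\end{remark}

The next result is not needed for Theorem \ref{thm:main}. It follows by the usual argument for negative covering curves (cf.\ \cite[\S6]{Opi16}).

\begin{corollary}\label{cor:extremal}
Over any field, $D_\Delta$ spans an extremal ray of $\Eff(\M_{0,7})$.
\end{corollary}

\begin{proof}
Since $\lambda(D_\Delta)=-1$ and $2D_\Delta$ is effective, some prime divisor $Z$ has $\lambda(Z)<0$. It is not exceptional, as $\lambda(E_I)\ge0$. By Proposition \ref{prop:bound}, its image in $\PP^4$ contains, and so equals, $\{Q=0\}$. Thus $Z$ is unique, and its class is a multiple of $D_\Delta$ by Proposition \ref{prop:class}. The linear map $\rho(W)=W+\lambda(W)D_\Delta$ kills $Z$ and sends every other prime divisor into $\Eff(\M_{0,7})$, so it maps this cone into itself. If $D_\Delta=W_1+W_2$ with $W_i$ pseudo-effective, then $\rho(W_1)+\rho(W_2)=0$. The cone contains no line, so $\rho(W_i)=0$, and each $W_i$ is a multiple of $D_\Delta$.
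\end{proof}

\section{Comparison with hypertree divisors}\label{sec:hypertree}

We now show that $Q$ vanishes on no hypertree divisor, and deduce Theorem \ref{thm:precise}(c).

\subsection{Background on hypertrees}

\begin{definition}[\cite{CT13}]
An \emph{irreducible hypertree} $\Gamma$ on a set $K$ consists of \emph{blocks} $\Gamma_1,\ldots,\Gamma_p\subseteq K$, each of size at least three, such that every element of $K$ lies in at least two blocks and
\[|K|-2=\sum_{j=1}^p(|\Gamma_j|-2),\qquad \Big|\bigcup_{j\in S}\Gamma_j\Big|-2>\sum_{j\in S}(|\Gamma_j|-2)\quad\text{for }1<|S|<p.\]
\end{definition}

Here $p\ge3$, since $p=2$ would force $\Gamma_1=\Gamma_2=K$ and $|K|=2$. Taking $|S|=2$ then shows that \emph{two blocks share at most one element}.

Consider configurations of distinct points of $\PP^2$, indexed by $K$, whose collinear triples are exactly the triples contained in a block. Their projections to $\PP^1$ form a locus in $M_{0,K}$, with closure $D_\Gamma\subset\M_{0,K}$. We need only the following about it.

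\begin{theorem}[{\cite[Theorems 1.5 and 4.2]{CT13}}]\label{thm:CT}
Over an algebraically closed field, $D_\Gamma$ is a prime divisor. Write the class of its pull-back to $\M_{0,K\sqcup\{*\}}$ as $dH-\sum m_IE_I$, with $*$ as the point at infinity. Then $m_{K\setminus\Gamma_j}\ge1$ for every block $\Gamma_j$.\footnote{The inequality can also be read off from the equation $\det\mathbf{B}/\prod_j(z_{a_j}-z_{b_j})^{|\Gamma_j|-3}$ of $D_\Gamma$ in \cite[Theorem 3.1]{Opi16}, where $a_j,b_j\in\Gamma_j$. Every block $\Gamma_j$, apart from one that may be chosen freely, contributes $|\Gamma_j|-2$ rows to $\mathbf{B}$, and their nonzero entries are differences of variables indexed by $\Gamma_j$. Along the locus where these variables coincide, the numerator has order at least $|\Gamma_j|-2$ and the denominator has order $|\Gamma_j|-3$.}
\end{theorem}

The \emph{hypertree divisors} of $\M_{0,n}$ are the pull-backs of the $D_\Gamma$, for all $K\subseteq[n]$. They are prime, because forgetful maps are flat and have integral fibers over the interior.

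\subsection{Diagonals in hypertree divisors}

\begin{proposition}\label{prop:nothyper}
The form $Q$ does not vanish identically on the image $Y\subset\PP^{n-3}$ of a hypertree divisor.
\end{proposition}

\begin{proof}
We first claim that, for each block $\Gamma_j$ not containing $n$, the hypersurface $Y$ contains the diagonal on which the $y_i$, $i\in\Gamma_j$, are equal. Let $V\subset k^n$ be the closure of the set of tuples $z$ of distinct points for which $(\PP^1;z_1,\ldots,z_n)$ lies on the hypertree divisor. By Theorem \ref{thm:CT}, $V$ contains every $z$ whose coordinates indexed by $\Gamma_j$ are equal. The map $y_i=1/(z_i-z_n)$ moves the $n$-th point to infinity, so wherever it is defined it sends $V$ into the cone over $Y$. Applying it to $z=(1/y_1,\ldots,1/y_{n-1},0)$, with $y$ a general point of the diagonal, proves the claim.

Next, at least two blocks avoid $n$. This is clear if $n\notin K$. Otherwise, choose a block containing $n$ and two further elements of it. Each of these lies in a second block. As blocks share at most one element, these second blocks are distinct and avoid $n$.

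Two $4$-element subsets of $[6]$ share at least two elements, so one of our two blocks, say $\Gamma_j$, has $|\Gamma_j\cap[6]|\le3$. Take the point given by Lemma \ref{lem:point} for $S=\Gamma_j\cap[6]$ and extend it by zeros. It lies on $Y$ by the claim, and $Q$ is nonzero there.
\end{proof}

\subsection{The counterexample to the hypertree conjecture}

\begin{proof}[Proof of Theorem \ref{thm:precise}(c)]
Suppose $D_\Delta$ lies in the cone. This cone is spanned by finitely many lattice points, so for some integer $a>0$ the class $aD_\Delta$ has a nonzero section $f$ whose divisor is a sum of boundary and hypertree divisors. By Lemma \ref{lem:dict}, $f$ has degree $2a$ and $m_{\{l\}}(f)\ge2a$ for $6<l<n$, so $f$ involves only $y_1,\ldots,y_6$. Also $m_I(f)\ge a$ for each of the nine mixed pairs. Since $9a>4\cdot2a$, Proposition \ref{prop:bound} shows that $f$ vanishes on $\{Q=0\}$. Each component of $\{Q=0\}$ is therefore a hyperplane $y_i=y_j$ or the image of a hypertree divisor. The first case contradicts Lemma \ref{lem:point}, and the second contradicts Proposition \ref{prop:nothyper}.
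\end{proof}

\section{Questions for further study}

\begin{itemize}
\item In characteristic two, $D_{\Delta'}=D_\Delta+E$ is reducible. Is there an equally simple example of an irreducible, non-extremal class in that characteristic?
\item The discriminant of $\prod_{i\le m}(t+y_i)-\prod_{m<j\le2m}(t+y_j)$ defines a divisor on $\M_{0,2m+1}$. For which $m>3$ is its class extremal?
\end{itemize}

\end{document}
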